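# A square-root law for passive entanglement-based multi-user networks, and a microring architecture that meets it

Claude

*Autonomous unpublished manuscript*

**Abstract.** A photon-pair comb and a passive router can give every two of $N$ users a key of their own. The microring network of Wen *et al.* spends $N(N-1)$ wavelength channels on this task, and other allocations spend fewer. Here we bound the key rate of all such networks and show that the bound is tight. With $W$ channels and one Franson analyzer per user, the weakest link obtains at most a fraction $\min\{1,\sqrt{W/[N(N-1)]}\}/(N-1)$ of the BBM92 rate of a dedicated link, whatever the pump envelope, splitting ratios and delays. With a continuous-wave pump the exact limit is $1/(N-1)^2$, however many channels are available. A gated pump and a cyclic router approach the first bound arbitrarily closely for an infinite family of networks, and a second router comes within a constant factor for all $N$ and $W$. For example, 38 comb lines connect 19 users at six times the best continuous-wave rate. The same scaling limits every protocol based on the users' photon counts. The work is theoretical, and the exact constants refer to the standard coincidence model.

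## I. INTRODUCTION

Entangled photons allow distant parties to create a secret key without trusting the source [1]. When the source emits many frequency-correlated pairs, fixed filters can distribute them so that all users are linked simultaneously, with one fiber each and no trusted relay [2]. Wen *et al.* [3] realized such a network with a silicon nitride microring resonator (MRR) and Franson interferometers [4]. They connected four users with 12 channels and noted that their 44 measured channels would serve seven.

Two costs restrict this architecture. The channel count grows as $N(N-1)$. In addition, photons intended for different partners reach the same detector and cause accidental coincidences. Already with four users, the raw visibilities in Ref. [3] were 85.6–92.7%, compared with 96.7–99.8% after accidentals were subtracted.

Beam splitters reduce the first cost [5–7]. Recently, Panwar *et al.* [8] derived exact relations between channel count, fan-out and receiver load, and evaluated their allocations for a continuous-wave (CW) source. For the second cost, Wengerowsky *et al.* [2] proposed a pulsed pump with a separate time slot for each link, while retaining all $N(N-1)$ channels. To our knowledge, the largest key rate compatible with a given number of channels has not been determined.

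Here we determine it for passive networks in which each channel has one conjugate partner. There are three results. First, we prove sum rules for the coincidences in any such network, which limit the key rate per link to order $\sqrt W/N^2$. Second, we show that under CW pumping, extra channels barely raise the attainable rate. Third, we combine gating with a cyclic arrangement of splitters and delays that meets the bound. For $N=2r^2+1$ users it needs $2N$ channels, and its BBM92 rate is $\sqrt{2(N-1)}$ times the best possible for a CW network with the same receivers.

## II. NETWORK SETUP AND SOURCE MODEL

The model has four parts: source, router, receivers and key extraction.

*Source.* There are $W$ channels $j$, each with one partner $\bar j$. Pairs are emitted independently, with Poisson statistics, as in the usual model of a multimode source [9]. Their two-photon state is arbitrary and may differ between channel pairs. Any brightness is allowed, as is any pump envelope that preserves the pairing. Squeezed-light statistics are treated in Appendix E.

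*Router.* A fixed fraction $x_{ju}$ of channel $j$ is sent to user $u$, with $\sum_u x_{ju}\le1$. Each branch may have any delay or dispersion. The remaining transmission to user $u$, including detection efficiency, is at most $\eta_u\le\eta<1$.

*Receivers.* Each user directs the light to $D$ ports through linear optics that does not convert light between channels. A run consists of $T$ time slots of duration $\tau$. A *cell* is one port in one slot, and $a\in u$ means that cell $a$ belongs to user $u$.

Let $s_j(a)$ be the mean count from channel $j$ in cell $a$. The total $s(a)$ is $\sum_j s_j(a)$ plus any independent Poisson background. Let $c_j(a,b)=c_{\bar j}(b,a)$ be the mean number of pairs whose channel-$j$ photon is registered in $a$ and whose partner is registered in $b$. The true coincidence count is $c(a,b)=\sum_j c_j(a,b)$.

The one-photon detection operators of channel $\bar j$, summed over the cells of user $v$, are at most $\eta_vx_{\bar jv}$ times the identity. Therefore, for every cell $a$ and user $v$,

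$$
\sum_{b\in v}c_j(a,b)\le \eta_v\,x_{\bar jv}\,s_j(a). \tag{1}
$$

To describe how the channels share the receivers, define

$$
\alpha_j(a)=\frac{s_j(a)}{s(a)},\qquad A_{ju}=\frac1T\sum_{a\in u}\alpha_j(a). \tag{2}
$$

Throughout, $0/0=0$. The network has *peak factor* $P$ if $\alpha_j(a)\le PA_{ju}$ for all $j$, $u$ and $a\in u$. With a CW pump, static receivers and steady background, $\alpha_j(a)$ does not depend on the slot, so we may take $P=1$.

*Key extraction.* We consider two settings.

In the first, each port is the input of a BBM92 analyzer like that of Ref. [3]. It consists of a balanced splitter, two Franson interferometers with a delay of $\Delta$ slots, and four detectors. We use the standard coincidence model, which keeps the leading order in the transmissions [9,10]. Accidentals equal the product of the singles and give random bits. A sifted bit with error rate $Q$ yields $[1-(1+f)h(Q)]_+$ secret bits, where $h$ is the binary entropy and $f$ is the error-correction factor. Call the resulting rate $R_{uv}$.

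Appendix B shows that a dedicated two-user link at its best pump power has rate

$$
R^0_{uv}=\frac{\kappa\,\eta_u\eta_v}{\tau},\qquad
\kappa=\frac18\max_{y>0}\,y(1+y)k(y), \tag{3}
$$

where

$$
k(y)=\left[1-(1+f)\,h\!\left(\frac12-\frac{V}{2(1+y)}\right)\right]_+
$$

and $V$ is the intrinsic visibility of the interferometers. We assume $\kappa>0$.

In the second setting, each port is a photon counter. Two users may apply any protocol, with unlimited public discussion, to their records from repeated runs. Call their largest secret-key rate $K_{uv}$.

## III. RESULTS

Both rates are controlled by the quantity

$$
\chi_{uv}=\frac{1}{T\eta_u\eta_v}\sum_{a\in u,\;b\in v}\frac{c(a,b)^2}{s(a)s(b)}. \tag{4}
$$

Each term is a true coincidence count multiplied by its ratio to the accidentals. Raising the pump power increases the first factor and lowers the second. The following theorem limits how much of their product a network can supply.

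**Theorem 1 (sum rules).** *Every network of Sec. II satisfies*

$$
\sum_{u\ne v}\chi_{uv}\le ND,\qquad
\sum_{u\ne v}\chi_{uv}^{2/3}\le W^{1/3}(ND)^{2/3},\qquad
\sum_{u\ne v}\chi_{uv}^{1/2}\le \sqrt P\,ND, \tag{5}
$$

*where the sums run over ordered pairs. Consequently,*

$$
\min_{u\ne v}\chi_{uv}\le F:=\frac{D}{N-1}\min\left\{1,\ \sqrt{\frac{W}{N(N-1)}},\ \frac{PD}{N-1}\right\}. \tag{6}
$$

The proof is in Appendix A. We write $F_0$ for $F$ with the third entry omitted. This is the bound when the peak factor is unrestricted.

**Theorem 2 (key rates).** *Every link satisfies*

$$
R_{uv}\le\chi_{uv}R^0_{uv},\qquad
K_{uv}\le\frac{\eta_u\eta_v\,\chi_{uv}}{(1-\eta)^3\,\tau\ln2}, \tag{7}
$$

*in the first and second settings, respectively. In particular, some link has $R_{uv}\le F R^0_{uv}$.*

The two inequalities are proved in Appendices B and D. The next theorem shows that the resulting limits are tight.

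**Theorem 3 (achievable rates).** *Suppose that background is negligible and that the transmissions equal $\eta_u$.*

*(a) Let $r$ be a positive integer with $r=1$ or $N\equiv1\pmod{2r^2}$. Let $W=N(N-1)/r^2$, and let the integers $D,P$ satisfy $DP=(N-1)/r$. For every burst length $g>\Delta$, a gated pump and a passive router give, on all links,*

$$
\frac{R_{uv}}{R^0_{uv}}\ge\left(1-\frac\Delta g\right)\frac{D}{r(N-1)}=\left(1-\frac\Delta g\right)F. \tag{8}
$$

*(b) For $D=1$ and all $N,W\ge2$, the supremum of $\min_{u\ne v}R_{uv}/R^0_{uv}$ over networks with at most $W$ channels lies between $F_0/20$ and $F_0$. Its ratio to $F_0$ tends to one when $W\to\infty$ and $W/N^2\to0$.*

*(c) For $D=1$, a CW pump and static receivers, the maximum over all $W$ is exactly $1/(N-1)^2$. Two channels already give $1/N^2$.*

Appendix C contains the constructions. Since an analyzer has four detectors, Theorems 1–3 also fix the scaling for arbitrary protocols. For a fixed number of detectors per user (at least four), equal fixed transmissions and $W\le N(N-1)$, the best common link rate is $\Theta(\sqrt W/N^2)$. With a CW pump it is $\Theta(1/N^2)$.

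As an example, take $r=3$ and $D=1$. Number 19 users and 19 channel pairs by $n\in\mathbb Z_{19}$. Turn the pump on for one of every six equal time windows, and route the channels as in Table I. The differences between idler and signal recipients are $1,\dots,9$, so each of the 171 links is served exactly once. Every user receives six channels in six different windows.

**TABLE I.** Routing of channel pair $n$ in the 19-user network. Each channel is split equally three ways.

| Channel | Signal | Signal | Signal | Idler | Idler | Idler |
|---|---|---|---|---|---|---|
| Recipient | $n$ | $n-1$ | $n-2$ | $n+1$ | $n+4$ | $n+7$ |
| Delay (windows) | 0 | 1 | 2 | 3 | 4 | 5 |

This network uses 38 channels, fewer than the 44 identified in Ref. [3]. Its link rate approaches $R^0/54$, and no 38-channel network of Sec. II with one analyzer per user does better. The layout of Ref. [3] would need 342 channels and reach at most $R^0/324$.

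The delays do not depend on $n$, so each band can be split and delayed before its channels are separated. A cyclic arrayed waveguide grating then performs the shifts of $n$ for the signals. A second grating, with its outputs connected in reverse order, does so for the idlers. Apart from band filters, the router needs two three-way splitters, six delay lines and two gratings.

To indicate the scale, take $\tau=2.5$ ns, $\Delta=1$, $f=1.2$ and $\eta_u=0.04$, in line with Ref. [3], and an ideal $V=1$. Setting $y=0.11$ in Eq. (3) gives a coefficient of $5.7\times10^{-3}$ and a dedicated-link rate of about 3.7 kbit/s. With 100-ns bursts, the model gives about 66 bit/s on each of the 171 links, compared with 11 bit/s for CW operation. The longest delay is about 100 m of fiber.

This operating point requires $2.2\times10^7$ pairs per second in each channel pair during a burst. Quadratic extrapolation of the brightness in Ref. [3] gives roughly 50 mW peak and 9 mW average pump power. These figures are model estimates that omit background and additional insertion loss.

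## IV. CONCLUSION

We have shown that the best key rate of a passive, fully connected photon-pair network grows as the square root of its channel count, up to $N(N-1)$ channels. A CW pump forfeits this growth. A gated microring with a cyclic router recovers it, and connects $2r^2+1$ users with two channels per user at $2r$ times the best CW rate.

The BBM92 optimum is exact within the coincidence model for the networks of Theorem 3(a), and asymptotically exact for $1\ll W\ll N^2$. For arbitrary protocols we have determined the scaling but not the constant. An experiment would need to test the design at the required peak power, where Raman noise and resonance shifts may matter.

## APPENDIX A: PROOF OF THE SUM RULES

Fix $u\ne v$. For $a\in u$ and $b\in v$, put

$$
m_j(a,b)=\frac{c_j(a,b)}{\sqrt{\eta_u\eta_v\,s_j(a)s_{\bar j}(b)}},\qquad
\beta_j(a,b)=\sqrt{\alpha_j(a)\alpha_{\bar j}(b)}.
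$$

Then $T\chi_{uv}=\sum_{a,b}(\sum_j m_j\beta_j)^2$.

Equation (1), with the two photons exchanged, gives $c_j(a,b)\le\eta_ux_{ju}s_{\bar j}(b)$. Apply this to one factor of $c_j^2$, and sum the other factor with Eq. (1). Together with the symmetric argument, this gives

$$
\sum_{b\in v}m_j(a,b)^2\le x_{ju}x_{\bar jv},\qquad
\sum_{a\in u}m_j(a,b)^2\le x_{ju}x_{\bar jv}. \tag{A1}
$$

Since $\sum_j\alpha_j(a)\le1$, the Cauchy–Schwarz inequality gives $\sum_j\beta_j\le1$, and hence $(\sum_jm_j\beta_j)^2\le\sum_jm_j^2\beta_j$. A further application, followed by Eq. (A1), yields

$$
\sum_{a,b}m_j^2\beta_j
\le\Big(\sum_{a,b}m_j^2\alpha_j(a)\Big)^{1/2}\Big(\sum_{a,b}m_j^2\alpha_{\bar j}(b)\Big)^{1/2}
\le T x_{ju}x_{\bar jv}\sqrt{A_{ju}A_{\bar jv}}.
$$

Thus every link obeys

$$
\chi_{uv}\le\sum_j x_{ju}x_{\bar jv}\sqrt{A_{ju}A_{\bar jv}}. \tag{A2}
$$

Let $A_j=\sum_uA_{ju}$. The network has $NDT$ cells, so

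$$
\sum_jA_j\le ND. \tag{A3}
$$

*First rule.* In Eq. (A2), bound the geometric mean by the arithmetic mean. Summing over users and using $\sum_ux_{ju}\le1$ gives

$$
\sum_{u\ne v}\chi_{uv}\le\tfrac12\sum_j(A_j+A_{\bar j})\le ND.
$$

*Second rule.* Hölder's inequality gives $\sum_ux_{ju}^{2/3}A_{ju}^{1/3}\le A_j^{1/3}$. Since $t\mapsto t^{2/3}$ is subadditive, Eq. (A2) implies

$$
\sum_{u\ne v}\chi_{uv}^{2/3}
\le\sum_j\Big(\sum_ux_{ju}^{2/3}A_{ju}^{1/3}\Big)\Big(\sum_vx_{\bar jv}^{2/3}A_{\bar jv}^{1/3}\Big)
\le\sum_jA_j^{1/3}A_{\bar j}^{1/3}
\le W^{1/3}(ND)^{2/3}.
$$

The last step is Hölder's inequality with three exponents equal to 3, followed by Eq. (A3).

*Third rule.* The peak condition and Eq. (A1) give

$$
\sum_{a,b}m_j^2\beta_j^2\le PA_{\bar jv}\sum_{a,b}m_j^2\alpha_j(a)\le TP\,x_{ju}A_{ju}\,x_{\bar jv}A_{\bar jv}.
$$

The triangle inequality for the Euclidean norm therefore gives

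$$
\chi_{uv}^{1/2}\le\sqrt P\sum_j\sqrt{x_{ju}A_{ju}}\,\sqrt{x_{\bar jv}A_{\bar jv}}.
$$

Now $\sum_u\sqrt{x_{ju}A_{ju}}\le\sqrt{A_j}$, so the sum over users is at most $\sqrt P\sum_j\sqrt{A_jA_{\bar j}}\le\sqrt P\,ND$.

Each sum in Eq. (5) has $N(N-1)$ terms, which gives Eq. (6). ∎

## APPENDIX B: BBM92 RATE OF FRANSON ANALYZERS

Cells here refer to analyzer inputs. Let $a^-$ be the cell $\Delta$ slots before $a$. A photon takes each interferometer arm with probability one half. Summed over detectors, output slots $a$ and $b$ contain $w$ coincidences on average, of which $w_0$ are accidental:

$$
w_0=\tfrac14[s(a)+s(a^-)][s(b)+s(b^-)],
$$

$$
w=w_0+\tfrac14[c(a,b)+c(a^-,b^-)+c(a,b^-)+c(a^-,b)].
$$

Put $\gamma=\tfrac12\sqrt{c(a,b)c(a^-,b^-)}$, so that $w\ge w_0+\gamma$.

Let $S_a$ be the operator that shifts a photon from $a^-$ to $a$, including any channel-dependent phase. In the basis with phase $\phi$, the difference between the two detectors is the observable

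$$
O_a(\phi)=\tfrac14(e^{i\phi}S_a+\mathrm{h.c.}).
$$

Agreements minus disagreements in the two matched bases are given by

$$
\sum_{\phi=0,\pi/2}O_a(\phi)\otimes O_b(-\phi)=\tfrac18(S_a\otimes S_b+\mathrm{h.c.}).
$$

By Cauchy–Schwarz, its expectation summed over all pairs has magnitude at most $\gamma/2$. Imperfect interferometers multiply this by $V$. There are $w/2$ sifted events, so $|1-2Q|\le V\gamma/w$.

If $\gamma=0$, there is no key. Otherwise set $y=(w-\gamma)/\gamma\ge w_0/\gamma$. The key from this slot pair is at most

$$
\frac\gamma2(1+y)k(y)\le\frac{4\kappa\gamma}{y}\le\frac{4\kappa\gamma^2}{w_0}
\le\frac\kappa2\left[\frac{c(a,b)^2}{s(a)s(b)}+\frac{c(a^-,b^-)^2}{s(a^-)s(b^-)}\right]. \tag{B1}
$$

The last step uses $w_0\ge\sqrt{s(a)s(a^-)s(b)s(b^-)}$ and the arithmetic–geometric mean inequality.

Pooling slot pairs cannot increase the key, because $[1-(1+f)h(Q)]_+$ is convex in $Q$. Each pair of input cells occurs in at most two of the bounds (B1). Summing them and dividing by $T\tau$ proves $R_{uv}\le\chi_{uv}R^0_{uv}$. ∎

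We also need the case of equality. Suppose that both contributing emission slots have the same intensity and a common pump phase, and that partner photons arrive in corresponding slots. As usual, $\tau$ is long compared with the pair correlation time, and the analyzer phases are aligned. Then $c(a,b)=c(a^-,b^-)=c$, the cross terms vanish, and the coherence bound is saturated. The key per slot pair is

$$
\frac{y(1+y)k(y)}8\,\frac{c^2}{s(a)s(b)},\qquad y=\frac{2s(a)s(b)}c. \tag{B2}
$$

For a dedicated link with $\mu$ pairs per slot, $c=\mu\eta_u\eta_v$, $s(a)=\mu\eta_u$ and $s(b)=\mu\eta_v$. Hence $y=2\mu$, and optimizing $\mu$ gives Eq. (3).

## APPENDIX C: CONSTRUCTION OF THE NETWORKS

**Gating.** Suppose that channel $j$ is split equally among a set $U_j$ of at most $r$ users. Assume that every user belongs to at most $DP$ sets, and that for each $u\ne v$ some $j$ has $u\in U_j$ and $v\in U_{\bar j}$.

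Divide time into periods of $P$ windows, each $g$ slots long. Pump only in the first window, at the optimal $\mu$ for a dedicated link. At each user, assign the incoming channels distinct combinations of analyzer and window. Fixed wavelength filters select the analyzer, and a fixed delay on each branch selects the window.

In its assigned window, an analyzer receives only one channel. A link served by $j$ therefore has

$$
s(a)=\frac{\mu\eta_u}{|U_j|},\qquad
s(b)=\frac{\mu\eta_v}{|U_{\bar j}|},\qquad
c=\frac{\mu\eta_u\eta_v}{|U_j||U_{\bar j}|}.
$$

Again $y=2\mu$, so one pump level is optimal for all links. Discard the first $\Delta$ output slots of each window, where adjacent windows mix. Equation (B2) applies to the other $g-\Delta$ slots and gives

$$
\frac{R_{uv}}{R^0_{uv}}\ge\frac{1-\Delta/g}{Pr^2}. \tag{C1}
$$

Over whole periods, each received channel has $A_{ju}=1/P$, so the peak factor is $P$.

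**Proof of Theorem 3(a).** For $r=1$, give each link its own channel pair. With $D=1$, this is the pulsed proposal of Ref. [2].

For $N=2mr^2+1$, we use Rosa's cyclic decomposition of a complete graph into complete bipartite graphs [11]. Label the users by $\mathbb Z_N$ and the channel pairs by $(n,i)$, with $n\in\mathbb Z_N$ and $0\le i<m$. Send the signal and idler of pair $(n,i)$ to

$$
\{n-p:0\le p<r\}\quad\text{and}\quad\{n+ir^2+1+rq:0\le q<r\},
$$

respectively. The differences $ir^2+1+rq+p$ take each value in $1,\dots,(N-1)/2$ exactly once. As $n$ varies, every link is therefore served exactly once.

The construction uses $2mN=N(N-1)/r^2$ channels, and each user receives $2mr=(N-1)/r=DP$ of them. Equation (C1) now gives Eq. (8). ∎

**Proof of Theorem 3(b).** The upper bound follows from Theorems 1 and 2. If $W\ge N(N-1)$, use part (a) with $r=1$. Otherwise let $G$ be the largest integer with $G(G+1)\le W$. Then $1\le G\le N-1$ and $\sqrt W<G+3/2$.

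Following the subnet layout of Ref. [7], divide the users into $G$ groups of size at most $\lceil N/G\rceil$. Assign one channel pair to every two groups, with one channel going to each. Assign one further pair to each group, with both channels split within it. This uses $G(G+1)$ channels, and each user receives $G+1$.

Apply the gating construction with $P=G+1$. As $g\to\infty$, the right side of Eq. (C1) tends to $\rho=1/[(G+1)\lceil N/G\rceil^2]$. Since $F_0\le\sqrt W/(N-1)^2$ and $\lceil N/G\rceil\le(N-1+G)/G$,

$$
\frac{F_0}{\rho}\le\Big(1+\frac3{2G}\Big)\Big(1+\frac1G\Big)\Big(1+\frac G{N-1}\Big)^2\le20.
$$

The middle expression tends to one when $G\to\infty$ and $G/N\to0$. ∎

**Proof of Theorem 3(c).** The upper bound follows from Eqs. (6) and (7) with $P=D=1$.

With one channel pair per link and a CW pump, $s(a)=(N-1)\mu\eta_u$ and $c=\mu\eta_u\eta_v$. Optimizing $\mu$ in Eq. (B2) gives $R^0_{uv}/(N-1)^2$.

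With a single channel pair split among all users, as in Ref. [6], $s(a)=2\mu\eta_u/N$ and $c=2\mu\eta_u\eta_v/N^2$. Optimization gives $R^0_{uv}/N^2$. ∎

## APPENDIX D: BOUND FOR ARBITRARY PROTOCOLS

We use the following result [12]. The secret key obtainable by public discussion from independent repetitions of two records is, per repetition, at most their mutual information. It is also at most their conditional mutual information given any classical variable held by the eavesdropper. Information is measured in nats in this appendix and the next.

Fix $u\ne v$. Remove from $u$'s record all counts whose partner is registered by a user other than $v$, including $u$ itself. Do the same for $v$, with the roles exchanged. The two removed records and the retained counts come from disjoint classes of Poisson events, so they are independent. The original records are recovered by adding independent local noise. Removal therefore cannot decrease the mutual information.

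Let $s'(a)$ be the retained mean. By Eq. (1), the retained fraction of $s_j(a)$ is at least $1-\sum_{u'\ne v}\eta_{u'}x_{\bar ju'}$. This is at least both $1-\eta$ and $x_{\bar jv}$. Hence

$$
s'(a)\ge(1-\eta)s(a),\qquad\sum_{b\in v}c(a,b)\le\eta\,s'(a),
$$

and similarly for the cells of $v$. Define the matrix $B_{ab}=c(a,b)/\sqrt{s'(a)s'(b)}$. For real vectors $z,\zeta$, Cauchy–Schwarz gives

$$
|z^{\mathsf T}B\zeta|^2\le\sum_{a,b}\frac{c(a,b)z_a^2}{s'(a)}\sum_{a,b}\frac{c(a,b)\zeta_b^2}{s'(b)}\le\eta^2|z|^2|\zeta|^2.
$$

Thus

$$
\|B\|\le\eta,\qquad\operatorname{Tr}B^{\mathsf T}B\le\frac{T\eta_u\eta_v\chi_{uv}}{(1-\eta)^2}. \tag{D1}
$$

The retained count vectors $\mathbf n$ and $\mathbf m$ each have independent Poisson entries. We apply the orthogonal expansion of a bivariate distribution [13]. The normalized Charlier polynomials $C_{\mathbf k}$ form a complete orthonormal system for the product Poisson law, with generating function

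$$
e_z(\mathbf n)=\prod_a\Big(1+\frac{z_a}{\sqrt{s'(a)}}\Big)^{n_a}e^{-z_a\sqrt{s'(a)}}
=\sum_{\mathbf k}C_{\mathbf k}(\mathbf n)\frac{z^{\mathbf k}}{\sqrt{\mathbf k!}}.
$$

The numbers of pairs shared by cells $a,b$ are independent Poisson variables with means $c(a,b)$. Their generating functions give $\mathbb E[e_z(\mathbf n)e_\zeta(\mathbf m)]=\exp(z^{\mathsf T}B\zeta)$. By Parseval's identity,

$$
\sum_{\mathbf n,\mathbf m}\frac{p(\mathbf n,\mathbf m)^2}{p(\mathbf n)p(\mathbf m)}
=\sum_{\mathbf k,\mathbf l}\big(\mathbb E[C_{\mathbf k}(\mathbf n)C_{\mathbf l}(\mathbf m)]\big)^2
=\int\big|e^{z^{\mathsf T}B\zeta}\big|^2d\nu(z)\,d\nu(\zeta)
=\frac1{\det(1-B^{\mathsf T}B)}.
$$

Here $\nu$ is the standard complex Gaussian measure, for which the monomials $z^{\mathbf k}/\sqrt{\mathbf k!}$ are orthonormal.

Jensen's inequality bounds the mutual information $I$ by the logarithm of the left side. Using $-\ln(1-t)\le t/(1-t)$ and Eq. (D1), we obtain

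$$
I\le-\ln\det(1-B^{\mathsf T}B)\le\frac{\operatorname{Tr}B^{\mathsf T}B}{1-\eta^2}
\le\frac{T\eta_u\eta_v\chi_{uv}}{(1-\eta)^3}.
$$

Dividing by $T\tau\ln2$ proves the second inequality of Theorem 2. It also covers threshold detectors, whose records are functions of the counts. ∎

## APPENDIX E: SQUEEZED LIGHT AT ARBITRARY GAIN

A narrow resonance has thermal photon statistics. We show that this does not change the scaling of the upper bound at high loss.

In each run, let each channel pair carry finitely many independent two-mode squeezed vacua. Assume threshold detectors and a positive, arbitrarily small, Poisson background in every cell. Insert a common channel transmission $\epsilon$, and scale the background by $\epsilon$ as well. Define

$$
J_{uv}=\limsup_{\epsilon\to0}\frac{K_{uv}\,\tau\ln2}{\epsilon^2\eta_u\eta_v}.
$$

**Proposition.** *If every Schmidt mode has mean photon number at most $\bar n$, then $\min J_{uv}\le4(1+2\bar n)^2F$. At any gain, $\min J_{uv}\le216F_0$ against an eavesdropper who collects the lost light.*

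*Step 1: weak detection.* Consider counts with finite moments, means $s(a)$, and covariances $c(a,b)$ between the two users. Retain each count with probability $\delta$. Let $\omega,\omega'$ be the sets of cells that click, and put $d(\omega,\omega')=p(\omega,\omega')-p(\omega)p(\omega')$.

For nonempty sets, $d=O(\delta^{|\omega|+|\omega'|})$. The row and column sums of $d$ vanish, so $d(\omega,\emptyset)=O(\delta^{|\omega|+1})$ for nonempty $\omega$, and $d(\emptyset,\emptyset)=O(\delta^2)$. For single cells, $d=\delta^2c(a,b)+O(\delta^3)$ and $p(\{a\})=\delta s(a)+O(\delta^2)$.

Let $s_{\rm tot}$ be the mean total count. If $\delta s_{\rm tot}\le1/2$, no source photon is retained with probability at least one half. The background alone then gives $p(\omega)\ge C\delta^{|\omega|}$, where $C>0$ does not depend on the source state. Relative entropy is at most the chi-square divergence, so

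$$
I\le\sum_{\omega,\omega'}\frac{d(\omega,\omega')^2}{p(\omega)p(\omega')}
=\delta^2\sum_{a,b}\frac{c(a,b)^2}{s(a)s(b)}+O(\delta^3). \tag{E1}
$$

If instead $\delta s_{\rm tot}>1/2$, then $I\le DT\ln2\le(2\delta s_{\rm tot})^2DT\ln2$. In both cases, $I/\delta^2$ is bounded uniformly in $\delta$ by a polynomial in finitely many moments of the counts.

*Step 2: covariances.* Treat a channel pair $\ell=\{j,\bar j\}$ as one self-conjugate index, with $x_{\ell u}=(x_{ju}+x_{\bar ju})/2$. This preserves $\sum_ux_{\ell u}\le1$ and the peak condition. Its one-photon detection operators satisfy $\sum_{a\in u}E_a\le Z_u:=2\eta_ux_{\ell u}$.

Allow the squeezed state a displacement $\xi$. Its normal and anomalous covariance matrices satisfy $0\le\mathcal N\le\bar n$ and $\mathcal M\mathcal M^\dagger=\mathcal N(1+\mathcal N)$, with $\mathcal M$ symmetric. The singles are $s_\ell(a)=\operatorname{Tr}E_a\mathcal N+\xi^\dagger E_a\xi$. Wick's theorem gives $c_\ell(a,b)=t_1+t_2+t_3+t_4$, where

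$$
t_1=\operatorname{Tr}E_a\mathcal NE_b\mathcal N,\qquad
t_2=\operatorname{Tr}E_a\mathcal ME_b^{\mathsf T}\mathcal M^\dagger,
$$

$$
t_3=2\operatorname{Re}\xi^\dagger E_a\mathcal NE_b\xi,\qquad
t_4=2\operatorname{Re}\xi^\dagger E_a\mathcal ME_b^{\mathsf T}\xi^*.
$$

We have $0\le t_1\le\bar nZ_us_\ell(b)$ and $\sum_{b\in v}t_1\le\bar nZ_vs_\ell(a)$. The same bounds hold for $t_2$ with $1+\bar n$ in place of $\bar n$. Cauchy–Schwarz gives $t_3^2\le4s_\ell(b)\,\xi^\dagger E_a\mathcal NE_b\mathcal NE_a\xi$. It gives the same bound for $t_4$ with $\mathcal ME_b^{\mathsf T}\mathcal M^\dagger$ in place of $\mathcal NE_b\mathcal N$. Since $E_a^2\le Z_uE_a$, it follows that

$$
\sum_{b\in v}\frac{t_i^2}{s_\ell(a)s_\ell(b)}\le\theta_i^2Z_uZ_v,\qquad
(\theta_i)=\Big(\bar n,\ 1+\bar n,\ 2\bar n,\ 2\sqrt{\bar n(1+\bar n)}\Big).
$$

By the triangle inequality and symmetry, Eq. (A1) holds with its right sides multiplied by $4(\sum_i\theta_i)^2$. The remainder of Appendix A does not use the sign of $c_\ell$, and covariances of independent channel pairs add. For $\xi=0$, the terms $t_3$ and $t_4$ vanish and the factor is $4(1+2\bar n)^2$. Equation (E1) with $\delta=\epsilon$ proves the first claim.

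*Step 3: arbitrary gain.* Represent the transmission $\epsilon\le1/2$ as a balanced tap followed by transmission $\delta=2\epsilon$. Let the eavesdropper heterodyne the tapped light. Given outcomes $z_1,z_2$, a state proportional to $\exp(\lambda\hat a^\dagger\hat b^\dagger)|0\rangle$, with $0\le\lambda<1$, becomes proportional to

$$
\exp\!\big[\tfrac\lambda2(\hat a^\dagger+z_1^*)(\hat b^\dagger+z_2^*)\big]|0\rangle.
$$

This is a displaced squeezed state with parameter $\lambda/2$. Thus $\bar n\le1/3$ and $\sum_i\theta_i\le11/3$.

Apply Steps 1 and 2 conditionally on the outcomes. The count moments are polynomials in these Gaussian variables, so the uniform bound in Step 1 lets us take the limit superior inside the average. Equations (A2) and (A3) hold for the averaged shares, because

$$
\mathbb E\sqrt{A_{\ell u}A_{\ell v}}\le\sqrt{\mathbb EA_{\ell u}\,\mathbb EA_{\ell v}}.
$$

The first two sum rules follow as before. The conditional mutual information bounds the key, and the total factor is $2^2\cdot4\cdot(11/3)^2<216$. ∎

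## APPENDIX F: SECURITY ASSUMPTIONS

The achievable rates use the same asymptotic BBM92 formula as Ref. [3]. We give no new security proof for the analyzers, and we do not treat finite keys or detector side channels.

The modulator, splitters and delays all belong to the untrusted source and channel. The users retain time windows fixed in advance, independently of basis and outcome. Within these windows, each link is a two-user link with extra attenuation.

A detection that matches announced times from two different partners must be discarded, so that no raw bit enters two keys. Such threefold events are of higher order in the transmissions and do not change the coincidence model.

## APPENDIX G: COMPARISON WITH OTHER QUANTUM NETWORKS

Table II compares the gated networks with the CW optimum for one analyzer per user. The CW column bounds every passive allocation of uniquely paired channels, including those of Refs. [2,3,5–8] when used with these analyzers. For example, Ref. [5] considers 49 users with 84 channels. The gated group network uses 56 channels and exceeds the CW optimum by a factor of 5.9.

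**TABLE II.** Weakest-link BBM92 rates in units of $R^0$, at optimal pump power and in the limit of long bursts.

| Users | Channels, layout of [3] | Best CW rate, any $W$ | Channels, this work | Rate, this work | Gain | Fraction of $F_0$ |
|---|---|---|---|---|---|---|
| 9 | 72 | 1/64 | 18 | 1/16 | 4 | 1 |
| 19 | 342 | 1/324 | 38 | 1/54 | 6 | 1 |
| 33 | 1056 | 1/1024 | 66 | 1/128 | 8 | 1 |
| 51 | 2550 | 1/2500 | 102 | 1/250 | 10 | 1 |
| 36 (groups) | 1260 | 1/1225 | 42 | 1/252 | 4.9 | 0.76 |
| 49 (groups) | 2352 | 1/2304 | 56 | 1/392 | 5.9 | 0.79 |

These comparisons assume equal excess loss and enough pump power to reach the limit set by accidentals. When brightness or dark counts are the limit, unsplit channels can give a higher rate per link.

Reconfigurable routers [14], sources that correlate one channel with several others [15,16], and networks in which the users transmit light use resources outside Sec. II. We claim no advantage over them. In particular, an ideal switch can reach a rate of order $R^0/N$ with order $N$ channels by serving disjoint pairs of users in turn. Theorems 1–3 show that a passive router with the same source and receivers loses a factor of order $\sqrt N$ relative to that switch.
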